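# Full-order pressure estimates and the exact stability barrier for the classical Navier–Stokes splitting schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard decoupled time discretizations of the no-slip Navier–Stokes equations on an arbitrary smooth bounded domain: consistent splitting, the Karniadakis–Israeli–Orszag scheme, and rotational pressure correction in BDF and Crank–Nicolson form. We prove that they are unconditionally stable for the Stokes equations if and only if the pressure is extrapolated to order at most three. For smooth solutions of the nonlinear equations, the second- and third-order schemes converge with full order, including the pressure in $H^1$ at every positive time. The known pressure rate $3/2$ of rotational pressure correction is attained only in an initial layer.

## 1. Introduction

Let $\Omega$ be a bounded connected domain in $\mathbb R^2$ or $\mathbb R^3$ with $C^\infty$ boundary $\Gamma$. After scaling the viscosity to one, consider

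$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_\Gamma=0,\qquad 0\le t\le T. \tag{NS}$$

Is the computed pressure as accurate as the computed velocity? Sonner and Richter [18] proved that it is for the coupled Crank–Nicolson scheme: the pressure is second order in $H^1$ at interval midpoints. Large computations commonly use splitting schemes instead, which replace the coupled problem by Helmholtz and Poisson solves. For the standard splitting schemes the question has remained open, and for several of them so has stability.

### Previous results

The best results known to me are the following.

* **Rotational pressure correction** [19]. For the BDF2 scheme and the Stokes equations, Guermond and Shen [6] proved order $3/2$ for the velocity in $\ell^2(H^1)$ and the pressure in $\ell^2(L^2)$. They obtained the same rate for velocity correction with first-order extrapolation [5].
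* **Consistent splitting** [4, 10]. Liu, Liu and Pego [12] analysed the first-order scheme. Stability of the standard second-order scheme was left open in [3, 4], and is still described as open in September 2026 [16].
* **Modified schemes.** Huang and Shen [8, 9] proved stability and convergence for different schemes, whose formulas are centred at later times and have larger truncation errors. The centres in [9] are $t_{n+3},t_{n+6},t_{n+9}$ for orders $2,3,4$.
* **Special geometries.** Higher pressure accuracy of the standard schemes, including the third-order scheme of [11], is supported by computations and by normal-mode or boundary-layer analysis in geometries such as a periodic channel [1, 2, 10, 13, 15].

### What is new

We treat the unmodified schemes on every smooth domain.

1. They are stable for pressure extrapolation of order $r\le3$, and unstable at every step size for $r\ge4$ (Theorem 1).
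2. The second- and third-order consistent splitting and Karniadakis–Israeli–Orszag schemes for (NS) have full order in $\ell^\infty(H^2\times H^1)$ (Theorem 2a).
3. BDF2 and Crank–Nicolson rotational pressure correction with step $k$ have pressure error $O(k^2t^{-1/2})$ in $H^1$, and the weight is sharp. The analogous result holds at third order (Theorem 2b and Proposition 3).

The proof takes generating functions in time, as in [14], and reduces each scheme to one equation on $\Gamma$ for the Stokes pressure of [12]. The operator in that equation is a function of the Laplace–Beltrami operator, namely the flat normal-mode symbol, up to a curvature error. We bound this error sharply enough to cover third order, where the symbol has zeros on the unit circle.

## 2. Schemes and results

Write $\|\cdot\|_l$ for the $H^l(\Omega)$ norm and $X=H^2\cap H^1_0$. Let $P$ be the Leray projector, $Q=I-P$, and $\mathcal C=-\Delta+\nabla\operatorname{div}$. The *Stokes pressure* of $u\in X$ is the harmonic function defined by

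$$\nabla p_S(u)=-Q\mathcal Cu=Q\Delta Pu,\qquad \int_\Gamma p_S(u)=0 .$$

Let $t_n=nk$. The letter $\zeta$ denotes both the backward shift, $\zeta u^n=u^{n-1}$, and a complex variable. Put

$$\delta=\sum_{j=1}^q\frac{(1-\zeta)^j}{j},\qquad \delta_0=\delta(0),\qquad E_r=1-(1-\zeta)^r .$$

Here $q$ is the formal order and $r\ge1$ is the order of pressure extrapolation. For $n\ge q$, the following schemes determine $u^n\in X$ and $p^n\in H^1/\mathbb R$.

**CS** (consistent splitting [4], $r=q$):
$$k^{-1}\delta u^n-\Delta u^n+\nabla E_rp^n=F^n,\qquad \nabla p^n=Q(F^n-\mathcal Cu^n).$$

**KIO** (Karniadakis–Israeli–Orszag [11], $r=q$):
$$\nabla p^n=Q\big(F^n-k^{-1}(\delta-\delta_0)u^n-\mathcal CE_ru^n\big),\qquad k^{-1}\delta u^n-\Delta u^n+\nabla p^n=F^n .$$

**PC** (rotational pressure correction [6, 19], $r=q-1$ or $r=q$):
$$k^{-1}\big(\delta_0u^n+(\delta-\delta_0)Pu^n\big)-\Delta u^n+\nabla E_rp^n=F^n,$$
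$$\nabla p^n=\nabla E_rp^n+k^{-1}\delta_0Qu^n-\nabla\operatorname{div}u^n .$$

**CN** (its Crank–Nicolson form [1], $q=2$, $r=1$):
$$k^{-1}(u^n-Pu^{n-1})-\tfrac12\Delta(u^n+Pu^{n-1})+\nabla p^{n-1}=F^n,$$
$$\nabla p^n=\nabla p^{n-1}+k^{-1}Qu^n-\tfrac12\nabla\operatorname{div}u^n .$$

The end-of-step velocity is $\hat u^n=u^n$ for CS and KIO, and $\hat u^n=Pu^n$ for PC and CN. Convection is explicit:

$$F^n=f(t_n^*)-E\,\mathcal N(\hat u)^n,\qquad \mathcal N(v)=v\cdot\nabla v .$$

For the BDF schemes, $t_n^*=t_n$ and $E=E_q$. For CN, $t_n^*=t_n-k/2$ and $E=(3\zeta-\zeta^2)/2$.

Applying $P$ and $Q$ and eliminating the pressure puts every scheme in the form $Lu^n=(P+w_1Q)F^n$, where

$$L(\zeta)u=P(k^{-1}\delta+\sigma\mathcal C)u+(\beta Q-\nabla\operatorname{div})u-w\nabla p_S(u). \tag{1}$$

| | $\sigma$ | $\beta$ | $w$ | $w_1$ |
|---|---|---|---|---|
| CS | $1$ | $\delta/k$ | $(1-\zeta)^r$ | $w$ |
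| KIO | $1$ | $\delta_0/k$ | $(1-\zeta)^r$ | $0$ |
| PC | $1$ | $\delta_0/k$ | $(1-\zeta)^r$ | $w$ |
| CN, with $\delta:=1-\zeta$ | $(1+\zeta)/2$ | $2/k$ | $1-\zeta^2$ | $2(1-\zeta)$ |

Except for KIO, the pressure satisfies

$$\nabla p^n=QF^n+\sigma\nabla p_S(u)^n. \tag{2}$$

At the starting indices, (2) serves as the definition of $QF^n$. The polynomial $L$ has degree at most $q$, and $L(0)=(\sigma(0)P+Q)(\beta(0)-\Delta)$ is invertible from $X$ to $L^2$.

**Theorem 1 (stability barrier).**

(i) Let $r\le3$ and $0<k\le T$. Suppose $Lu^n=g^n$ for $n\ge0$, with both sequences zero for $n<0$. Then, for $t_n\le T$,

$$\|u^n\|_l\le Ck\sum_{j=0}^nt_{n-j+1}^{-l/2}\|g^j\|_0\quad(l=0,1),\qquad \|u^n\|_2\le C\sum_{j=0}^n\|g^j-g^{j-1}\|_0, \tag{3}$$

with $C=C(\Omega,T)$. In particular, if $Lu^n=0$ for $n\ge q$, then

$$\|u^n\|_0+t_n^{1/2}\|u^n\|_1+k\|u^n\|_2\le C\max_{j<q}\big(\|u^j\|_0+k\|u^j\|_2\big).$$

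The BDF schemes with $r\le2$ also satisfy $\sum_{j\le n}\|u^j\|_2^2\le C\sum_{j\le n}\|g^j\|_0^2$.

(ii) Let $r\ge4$. For every $k>0$, the one-step operator of the recursion $Lu^n=0$ on $X^q$ has spectral radius at least $1/(2\sin\frac{\pi}{2r})>1$.

Put $e^n=u^n-u(t_n)$, $\hat e^n=\hat u^n-u(t_n)$ and $e_p^n=p^n-p(t_n^*)$. We assume that the starting values used by the scheme satisfy

$$\operatorname{div}u^0=0,\qquad \|e^j\|_2+k^{-1}\|e^j-e^0\|_0+\|\nabla e_p^j\|_0\le C_0k^q\quad(0\le j<q). \tag{S}$$

**Theorem 2 (full order).** Let $q\in\{2,3\}$, let $(u,p)\in C^{q+2}([0,T];H^3)$ solve (NS), and assume (S). There are $C,k_0>0$ such that the following hold for $k\le k_0$ and $q\le n\le T/k$.

(a) If $r=q$, then
$$\|\hat e^n\|_2+\|\nabla e_p^n\|_0\le Ck^q .$$

(b) If $r=q-1$ (PC or CN), then
$$\|\hat e^n\|_0+t_n^{1/4}\|\hat e^n\|_1+t_n^{1/2}\|\nabla e_p^n\|_0\le Ck^q .$$

(c) For the BDF2 schemes, suppose instead that $e^0=0$ and that (S) holds only with right side $C_0k$, as after the customary first-order first step. Then each norm in (a) or (b), respectively, taken without its weight, is at most $Ck^2/t_n$.

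**Proposition 3 (sharpness).** In case (b), take exact starting values and suppose that $\nabla_\Gamma\partial_t^rp(0)\not\equiv0$. Then $\|e_p^q\|_{L^2/\mathbb R}\ge ck^{q-1/2}$ for some $c>0$ and all small $k$.

## 3. Normal modes on a curved wall

Fix $\theta<\pi$ and $\varepsilon_0>0$, and let $z,\beta$ lie in $\Sigma=\{|z|\ge\varepsilon_0,\ |\arg z|\le\theta\}$. Constants in this section are uniform over $\Sigma$. On $\Gamma$ define

$$D=(1-\Delta_\Gamma)^{1/2},\quad D_z=D+|z|^{1/2},\quad \mu_z=(z+D^2)^{1/2},\quad \|a\|_\Gamma=\|D^{1/2}a\|_{L^2(\Gamma)} .$$

Thus $\|\cdot\|_\Gamma$ is the $H^{1/2}(\Gamma)$ norm. At an eigenvalue $\xi\ge1$ of $D$, we have $\operatorname{Re}\mu_z\asymp|\mu_z|\asymp\xi+|z|^{1/2}$.

Let $\mathcal H$ be harmonic extension, let $\Delta_N$ be the Neumann Laplacian, and put

$$B_\beta g=\big((\beta-\Delta_N)^{-1}g\big)\big|_\Gamma .$$

For $b\in H^{5/2}(\Gamma)$, define $V_zb=v$ and $K_zb=-\varpi|_\Gamma$ through the Stokes problem with prescribed slip,

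$$(z-\Delta)v+\nabla\varpi=0,\quad\operatorname{div}v=0,\quad v|_\Gamma=-\nabla_\Gamma b,\quad\int_\Gamma\varpi=0. \tag{4}$$

For the no-slip Stokes resolvent problem with right side $g$, self-adjointness and $H^2$ regularity of the Stokes operator [17] give

$$|z|\|v\|_0+|z|^{1/2}\|v\|_1+\|v\|_2+\|\nabla\varpi\|_0\lesssim\|g\|_0. \tag{5}$$

Similarly, $\psi=(\beta-\Delta_N)^{-1}g$ satisfies

$$|\beta|\|\psi\|_1+|\beta|^{1/2}\|\psi\|_2+\|\psi\|_3\lesssim\|g\|_1,\qquad\|\psi\|_2\lesssim\|g\|_0. \tag{6}$$

### Calculus in a collar

Use coordinates $x'+y\nu(x')$ near $\Gamma$, where $x'\in\Gamma$ and $\nu$ is the inner normal. Let $\chi(y)$ be a cutoff supported in the collar and equal to one near $y=0$. The operators $\nabla_\Gamma$ and $\Delta_\Gamma$ act in $x'$, and on vectors they act on Cartesian components. Put $\Delta_0=\partial_y^2-D^2$.

Write $\mathcal E_l$ for any fixed differential operator of order $l$, supported in the collar, whose principal symbol vanishes at $y=0$. An example of an $\mathcal E_2$ is $\Delta\chi-\chi\Delta_0$. Composing an $\mathcal E_l$ with a derivative gives an $\mathcal E_{l+1}$.

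For a profile $\phi(y,\xi)$, with norms taken in $L^2(0,\infty)$, set

$$[\phi]_l=\sum_{j\le l}\xi^{l-j}\|\partial_y^j\phi\|,\qquad[\phi]_l^*=[\phi]_{l-1}+\sum_{j\le l}\xi^{l-j}\|y\,\partial_y^j\phi\| .$$

Expansion in eigenfunctions of $D$ gives

$$\|\chi\phi(y,D)a\|_l\lesssim\|[\phi]_l(D)a\|_{L^2(\Gamma)},\qquad\|\mathcal E_l\phi(y,D)a\|_0\lesssim\|[\phi]^*_l(D)a\|_{L^2(\Gamma)}. \tag{7}$$

Each additional tangential derivative costs a factor $D$.

For $\mu=\mu_z$ or $\mu_\beta$, let $\Phi(y)=\int_0^ye^{-\mu(y-y')}e^{-\xi y'}dy'$. Then

$$\Phi(0)=0,\qquad\Phi'=e^{-\mu y}-\xi\Phi,\qquad(\mu^2-\partial_y^2)\Phi=(\mu+\xi)e^{-\xi y}.$$

Young's inequality gives $\|\Phi\|+\xi\|y\Phi\|\lesssim|\mu|^{-1}\xi^{-1/2}$. Repeated use of the formula for $\Phi'$ then gives

$$[\Phi]_l\lesssim|\mu|^{l-3/2}\quad(l\ge1),\qquad[\Phi]^*_l\lesssim|\mu|^{l-5/2}\quad(l\ge2). \tag{8}$$

Also $[e^{-\xi y}]_2^*\lesssim\xi^{1/2}$.

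**Lemma 4.** We have

$$\|D^jD_\beta^2B_\beta g\|_\Gamma\lesssim\|g\|_{j+1}\qquad(j=0,1,2), \tag{9}$$

$$\Big\|DD_\beta\Big(B_\beta\mathcal H-\frac1{\mu_\beta(\mu_\beta+D)}\Big)a\Big\|_\Gamma\lesssim\|D_\beta^{-1}a\|_\Gamma, \tag{10}$$

$$\|D_\beta B_\beta\mathcal Ha\|_\Gamma+\|(\beta-\Delta_N)^{-1}\mathcal Ha\|_2\lesssim\|D_\beta^{-1}a\|_\Gamma. \tag{11}$$

*Proof.* For $j=0$, (9) follows from (6) and the trace theorem. Let $Y,Y'$ be smooth vector fields on $\Gamma$, multiplied by $\chi$. They preserve the Neumann condition, and

$$[\Delta,Y'Y]=[\Delta,Y']Y+[\Delta,Y]Y'+[Y',[\Delta,Y]].$$

Each bracket on the right has order at most two. Apply (6) first to $Y\psi$ and then to $Y'Y\psi$. The right sides are bounded by $\|g\|_2$ and $\|g\|_3$, respectively. Taking traces for a finite spanning family of fields proves (9).

Next we show that

$$\|\mathcal Ha-\chi e^{-yD}a\|_{j+1}\lesssim\|D^{j-1}a\|_\Gamma\qquad(j=0,1). \tag{12}$$

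The difference vanishes on $\Gamma$, and its Laplacian has the form $\mathcal E_2e^{-yD}a$. For $j=1$, use (7) and elliptic regularity. For $j=0$, Hardy's inequality bounds the $H^{-1}$ norm of this Laplacian by $\|y\mathcal E_2e^{-yD}a\|_0\lesssim\|D^{-1}a\|_\Gamma$. In particular, $\|\mathcal Ha\|_0\lesssim\|D^{-1}a\|_\Gamma$.

With $\mu=\mu_\beta$, put $\Psi=(\Phi+e^{-\mu y}/\mu)/(\mu+\xi)$. Then

$$(\mu^2-\partial_y^2)\Psi=e^{-\xi y},\qquad\Psi'=-\frac{\xi\Phi}{\mu+\xi},\qquad\Psi(0)=\frac1{\mu(\mu+\xi)} .$$

By (8), for $l=3,4$,

$$[\Psi]^*_l\lesssim\xi^{l-3/2}|\mu|^{-2}+\xi|\mu|^{l-9/2}\lesssim\xi^{l-7/2}.$$

The function $\chi\Psi(y,D)a$ satisfies the Neumann condition. Its residual is

$$\mathsf r=\mathcal Ha-(\beta-\Delta)\chi\Psi(y,D)a=\mathcal Ha-\chi e^{-yD}a+\mathcal E_2\Psi(y,D)a .$$

By (7) and (12), $\|\mathsf r\|_{j+1}\lesssim\|D^{j-1}a\|_\Gamma$ for $j=0,1$. The difference in (10) equals $B_\beta\mathsf r$, and (9) gives

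$$\|D^jD_\beta^2B_\beta\mathsf r\|_\Gamma\lesssim\|D^{j-1}a\|_\Gamma\qquad(j=0,1).$$

Split $a$ spectrally at $\xi=|\beta|^{1/2}$. Using $j=0$ for the high part and $j=1$ for the low part proves (10).

The first bound in (11) follows from (10). For the second, use the same splitting in (6), with $\|\mathcal Ha\|_0$ for the high part and $|\beta|^{-1/2}\|\mathcal Ha\|_1$ for the low part. ∎

**Lemma 5.** Problem (4) is uniquely solvable, and

$$\|(K_z-D(D+\mu_z))b\|_\Gamma+\|V_zb\|_1\lesssim\|D_zb\|_\Gamma, \tag{13}$$

$$|z|\|V_zb\|_0+\|V_zb\|_2\lesssim\|D^{1/2}D_z^{3/2}b\|_\Gamma. \tag{14}$$

In particular, $\|K_zb\|_\Gamma\lesssim\|DD_zb\|_\Gamma$.

*Proof.* With $\mu=\mu_z$, let

$$\phi=-\Phi(y,D)b,\qquad G=(z-\Delta_0)\phi=-(\mu_z+D)e^{-yD}b .$$

Define

$$\mathcal VW=\frac{I+y\nabla_\Gamma\nu}{\det(I+y\nabla_\Gamma\nu)}\big(\partial_yW-\nu\operatorname{div}_\Gamma W\big),\qquad\tilde v=\mathcal V\chi\nabla_\Gamma\phi,\qquad\tilde\varpi=-\chi\partial_yG .$$

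The field $(\nabla_\Gamma\partial_y-\nu\Delta_\Gamma)(\chi\phi)$ is divergence free on the product $\Gamma\times\mathbb R_+$, and $\tilde v$ is its Piola transform. Hence $\operatorname{div}\tilde v=0$. On $\Gamma$ we have $\tilde v=-\nabla_\Gamma b$ and $\tilde\varpi=-D(D+\mu_z)b$. By (7) and (8),

$$\|\tilde v\|_l\lesssim\|D^{1/2}D_z^{l-1/2}b\|_\Gamma\qquad(l=0,1,2).$$

The residual $(z-\Delta)\tilde v+\nabla\tilde\varpi$ equals

$$(\mathcal V\chi\nabla_\Gamma-\nabla\chi\partial_y+\nu\chi\Delta_0)G+(\mathcal V\chi\Delta_0-\Delta\mathcal V\chi)\nabla_\Gamma\phi+\mathcal V\chi[\nabla_\Gamma,\Delta_0]\phi ,$$

where we used $\Delta_0G=0$. The first operator in parentheses is an $\mathcal E_2$ and the second is an $\mathcal E_3$. The commutator is tangential and of order two.

By (7) and (8), the three terms are controlled by the multipliers $\xi^{1/2}|\mu|$, $\xi|\mu|^{1/2}$ and $\xi^2|\mu|^{-1/2}$ acting on $b$ in $L^2(\Gamma)$. So the residual has $L^2$ norm $\lesssim\|D_zb\|_\Gamma$.

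Remove the residual using (5). Normalizing the pressure adds a constant of size $\lesssim\|D_zb\|_\Gamma$, because $D=1$ on constants. This proves existence, (13) and (14). Uniqueness follows from (5). ∎

Now set

$$M=K_zB_\beta\mathcal H,\qquad m(D)=\frac{D(D+\mu_z)}{\mu_\beta(\mu_\beta+D)} .$$

Combining (10) and (13) gives the key estimate

$$\|(M-m(D))a\|_\Gamma\lesssim(1+|z|/|\beta|)\,\|D_\beta^{-1}a\|_\Gamma. \tag{15}$$

## 4. The scalar symbol

From now on $z=\delta/(k\sigma)$, and $\beta$ is as in the table. With $s=1/(k\xi^2)$, the symbol $1+wm(\xi)$ becomes

$$\Lambda(\zeta,s)=1+w\,\frac{1+\mu}{\rho(1+\rho)},\qquad\mu=\sqrt{1+skz},\quad\rho=\sqrt{1+sk\beta}.$$

This function does not depend on $k$. For $r\le3$, define the exceptional set

$$Z=\{1\}\ \ (\text{BDF},\ r\le2),\qquad Z=\{1,e^{\pm i\pi/3}\}\ \ (r=3),\qquad Z=\{1,-1\}\ \ (\text{CN}).$$

Let $d=\operatorname{dist}(\zeta,Z)$. Let $d_0=\operatorname{dist}(\zeta,\{e^{\pm i\pi/3}\})$ if $r=3$, and $d_0=1$ otherwise.

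**Lemma 6.** Let $r\le3$. There are $c_0\in(0,\frac12)$ and $\theta<\pi$ such that, on $\mathcal U=\{|\zeta|<1+c_0d(\zeta)\}$ and for all $s\ge0$,

$$|\arg z|\le\theta,\qquad|\delta|\asymp|1-\zeta|,\qquad|\Lambda(\zeta,s)|\gtrsim d_0+\frac s{1+s}.$$

*Proof.* For CN, both $z$ and $w$ have argument at most $\pi/2+\epsilon$ in modulus on $\mathcal U$, where $\epsilon\to0$ as $c_0\to0$. Hence $|\arg(wm)|\le3\pi/4+2\epsilon$, and the lemma follows.

For the BDF schemes we have $q\le4$. On the closed unit disc, $\delta/(1-\zeta)$ has no zero and $|\arg\delta|\le107^\circ$. These are the zero-stability and $A(\alpha)$-stability of BDF [7, §V.2]. The first two claims follow for small $c_0$. Moreover, $wm\to0$ uniformly in $\zeta$ as $s\to\infty$, and uniformly in $s$ as $\zeta\to1$.

We claim that $\Lambda\ne0$ for $|\zeta|\le1$ and $s>0$. By the argument principle and the limit $s\to\infty$, it suffices to consider $|\zeta|=1$ with $\zeta\neq1$. By conjugation we may take

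$$x=1-\zeta=2\cos\phi\,e^{i\phi},\qquad0\le\phi<\pi/2 .$$

Put $\lambda=|x|^2=x+\bar x$. Then $\operatorname{Im}x^j=U_j\operatorname{Im}x$, where

$$U_0=0,\qquad U_1=1,\qquad U_{j+1}=\lambda(U_j-U_{j-1}).$$

Every partial sum of $1+\lambda/2+\lambda(\lambda-1)/3+\lambda^2(\lambda-2)/4$ is positive. Hence $\operatorname{Im}\delta>0$ when $\phi>0$, and $0\le\arg\mu<54^\circ$ in all cases.

*The scheme CS.* Here $\Lambda=1+x^r/\mu$. A zero requires $r\phi=\pi+\alpha$ with $\alpha=\arg\mu$. This forces $r=3$ and $\alpha>0$. Concavity of $\log\cos$ gives $|x|\le e^{-\alpha/\sqrt3}$. On the other hand, $\operatorname{Re}(e^{-i\pi/6}\delta)\ge0$ gives $|\mu|^2\cos(2\alpha-\pi/6)\ge\cos(\pi/6)$. Therefore $|\mu|\ge e^{-\alpha/\sqrt3}>|x|^3$, a contradiction.

*The schemes KIO and PC.* Here $\rho>1$, and a zero means $w(1+\mu)=-\rho(1+\rho)$. If $|x|\le1$, then $|\delta|\le\delta_0$ and $|\mu|\le\rho$, which is impossible. So $\phi<60^\circ$. Also $r\phi=180^\circ-\arg(1+\mu)>126^\circ$. Hence $r=3$ and $\phi>42^\circ$, so $h=\lambda-1$ lies in $(0,5/4)$.

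Eliminating $\mu$ and $s$ gives

$$\frac{\delta w^2}{\delta_0}=I+Jw,\qquad I=\frac{\rho^2(\rho+1)}{\rho-1},\quad J=\frac{2\rho}{\rho-1}.$$

For $\rho>1$ these real numbers satisfy

$$I-J=\rho(\rho+2)>3,\qquad I\ge\Big(\frac{1+\sqrt5}2\Big)^5>11,\qquad J\le3\ \Rightarrow\ I\ge18. \tag{16}$$

Taking imaginary parts, before and after multiplication by $\bar w$, gives

$$J=\frac1{\delta_0U_3}\sum_{j=1}^q\frac{U_{j+6}}j=\frac{\lambda^2\mathsf B}h,\qquad I=-\frac{\lambda^3}{\delta_0U_3}\sum_{j=1}^q\frac{U_{j+3}}j=\frac{\lambda^4\mathsf A}h .$$

The recurrence yields

$$\begin{aligned}q=3:&\quad11\mathsf A=9+h-h^2-2h^3,&&11\mathsf B=9+6h-12h^2-h^3(6+h-2h^2),\\ q=4:&\quad25\mathsf A=15+2h+7h^2-h^3-3h^4,&&25\mathsf B=15+12h-6h^2-h^4(14+2h-3h^2).\end{aligned}$$

Since $h-h^2\le1/4$, $2h-h^3\le1.1$ and $7h^2-3h^4\le4.1$, we have $\mathsf A\le0.85$ in both cases. The functions $\lambda^4/h$ and $\lambda^2/h$ are convex, so on each interval below they are largest at an endpoint.

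* For $0<h\le1/4$, the quantity $(\lambda^2\mathsf A-\mathsf B)/h$ is at most $(13+22h+3h^2)/11$ if $q=3$, and at most $(20+32h+15h^2+16h^3)/25$ if $q=4$. Both are at most $1.7$, so $I-J<3$.
* For $1/4\le h\le3/4$, we have $\lambda^4/h<12.6$, so $I<11$.
* For $3/4\le h\le5/4$, we have $\lambda^4/h<20.6$, so $I<18$. Also $11\mathsf B\le6.75$ if $q=3$, and $25\mathsf B\le21-11h^4<17.6$ if $q=4$. Since $\lambda^2/h<4.1$, this gives $J<3$.

Each case contradicts (16), which proves the claim.

At $s=0$ we have $\Lambda=1+x^r$. In the closed disc this vanishes only for $r=3$, at $\zeta_0=e^{-i\pi/3}$ and its conjugate. Taylor expansion at $(\zeta_0,0)$ gives

$$\zeta_0\Lambda=3(1-\zeta/\zeta_0)+\tfrac s4\,\zeta_0\,(3k\beta-\delta)\big|_{\zeta_0}+O(|\zeta-\zeta_0|^2+s^2).$$

Now $\operatorname{Re}(\zeta_0\delta(\zeta_0))$ equals $13/12$ for $q=3$ and $5/6$ for $q=4$. So the coefficient of $s$ has positive real part, both for $k\beta=\delta$ and for $k\beta=\delta_0$. On $\mathcal U$ we have $\operatorname{Re}(1-\zeta/\zeta_0)\ge-c_0|\zeta-\zeta_0|$. For small $c_0$ it follows that $|\Lambda|\gtrsim|\zeta-\zeta_0|+s$ near $(\zeta_0,0)$. Compactness gives the bound elsewhere, after decreasing $c_0$. ∎

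## 5. Proof of Theorem 1

### Reduction to the boundary

Write $g=Pg+\nabla\gamma$ with $\int_\Omega\gamma=0$. Let $(v_0,\varpi_0)$ solve the no-slip Stokes resolvent problem with parameter $z$ and right side $Pg/\sigma$, normalized by $\int_\Gamma\varpi_0=0$.

Every $u\in X$ splits as $u=v+\nabla\psi$, where $v=Pu$, $\partial_\nu\psi=0$ and $v|_\Gamma=-\nabla_\Gamma\psi$. Put $a=p_S(u)|_\Gamma$. With a suitable additive constant in $\psi$, the equation $L(\zeta)u=g$ is equivalent to

$$\psi=(\beta-\Delta_N)^{-1}(w\mathcal Ha+\gamma),\qquad v=v_0+V_z(\psi|_\Gamma), \tag{17}$$

$$(1+wM)a=a_0:=\varpi_0|_\Gamma-K_zB_\beta\gamma. \tag{18}$$

Indeed, the two equations in (17) are the $Q$ and $P$ parts of (1). Equation (18) says that $a=\varpi_0|_\Gamma-K_z(\psi|_\Gamma)$.

### Resolvent bounds

Let $r\le3$. For a large constant $\omega$, put $\mathcal D=\{\zeta\in\mathcal U:d>\omega k\}$. We may assume $\omega k\le1/8$. For larger $k$ the number of steps is bounded, and (i) follows from the invertibility of $L(0)$.

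With $\kappa=1/|\sigma|\gtrsim1$, we have on $\mathcal D$

$$|z|\asymp\frac{\kappa|1-\zeta|}k,\quad\frac{|1-\zeta|}k\lesssim|\beta|\lesssim\frac1k,\quad|z|\lesssim\kappa|\beta|,\quad|w|\kappa\lesssim1,\quad d\asymp\frac{d_0|1-\zeta|}\kappa. \tag{19}$$

In particular $z,\beta\in\Sigma$. Write $\Lambda=1+wm(D)$. In the sense of functional calculus, Lemma 6 gives

$$|\Lambda|\gtrsim d_0+|\beta|D_\beta^{-2}\ge2(d_0|\beta|)^{1/2}D_\beta^{-1}.$$

Since $d_0|\beta|\gtrsim d/k>\omega$, estimate (15) implies

$$\|w(M-m(D))\Lambda^{-1}\|\lesssim\omega^{-1/2}.$$

Fix $\omega$ so that this norm is at most $1/2$. Then (18) is uniquely solvable. By (5), (9) and Lemma 5, $\|\Lambda a\|_\Gamma\le2\|a_0\|_\Gamma\lesssim\kappa\|g\|_0$. Thus

$$\|a\|_\Gamma\lesssim d_0^{-1}\|a_0\|_\Gamma,\qquad\|D_\beta^{-1}a\|_\Gamma\lesssim(k/d)^{1/2}\|a_0\|_\Gamma. \tag{20}$$

Inserting this in (17) and using (5), (6), (9) and (14), we obtain

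$$|z|\|v\|_0+\|v\|_2\lesssim\frac\kappa{d_0}\|g\|_0,\qquad|\beta|\|\psi\|_1+\|\psi\|_3\lesssim\frac1{d_0}\|g\|_0 .$$

By (19), $R=L^{-1}$ is therefore holomorphic on $\mathcal D$ and satisfies the first and third of the bounds

$$\|Rg\|_0\lesssim\frac k{\kappa d}\|g\|_0,\qquad\|Rg\|_1\lesssim\Big(\frac kd\Big)^{1/2}\|g\|_0,\qquad\|Rg\|_2\lesssim\frac{|1-\zeta|}d\|g\|_0. \tag{21}$$

If $r\le2$, the second bound follows by interpolation. If $r=3$, then $\kappa=1$. The terms of (17) coming from $v_0$ and $\gamma$ contribute $\lesssim|z|^{-1/2}\|g\|_0$ to $\|u\|_1$. By (11) and (13), the terms coming from $a$ contribute $\lesssim\|D_\beta^{-1}a\|_\Gamma$. So (20) gives the second bound in this case too.

### Return to the time domain

**Lemma 7.** Let $A(\zeta)=\sum A_n\zeta^n$ be holomorphic on $\mathcal D$ with values in a Banach space. If $\|A\|\le d^{-\alpha}$ for some real $\alpha$, then $\|A_n\|\lesssim(n+1)^{\alpha-1}$ for $t_n\le T$.

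*Proof.* The case $n=0$ is immediate. For $n\ge1$, take $\epsilon=2\omega k+1/(4n)$. For $|\zeta|=1-\epsilon$, the disc about $\zeta$ of radius $c_0d/2$ lies in $\mathcal D$. Cauchy's estimate gives $\|(\zeta\partial_\zeta)^jA\|\lesssim d^{-\alpha-j}$ on this circle. Choose $j$ with $\alpha+j>1$. Integration over the circle gives

$$n^j\|A_n\|\lesssim(1-\epsilon)^{-n}\epsilon^{1-\alpha-j}\lesssim n^{\alpha+j-1}.\qquad∎$$

Apply the lemma to $R$ and $R/(1-\zeta)$. The coefficients $R_n$ satisfy

$$\|R_n\|_{L^2\to H^l}\lesssim k\,t_{n+1}^{-l/2}\quad(l=0,1),\qquad\Big\|\sum_{j\le n}R_j\Big\|_{L^2\to H^2}\lesssim1 .$$

Since $u^n=\sum_jR_{n-j}g^j$, this proves (3). The homogeneous estimate follows because $\|g^j\|_0\lesssim\max_{i<q}(k^{-1}\|u^i\|_0+\|u^i\|_2)$ for $j<q$.

If $Z=\{1\}$, then $R:L^2\to H^2$ is uniformly bounded on $\mathcal D$. Parseval's identity on $|\zeta|=1-2\omega k$, applied to $g$ truncated after step $n$, gives the last assertion of (i).

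### Instability

Let $r\ge4$, fix $k$, and put $\zeta_*=1-e^{i\pi/r}$. Then $w(\zeta_*)=-1$ and $|\zeta_*|=2\sin\frac\pi{2r}<1$. Since $q\le r+1$,

$$\operatorname{Im}\delta(\zeta_*)=\sum_{j\le q}j^{-1}\sin(j\pi/r)>0 .$$

So Section 3 applies at $\zeta_*$ for a suitable $\Sigma$.

Take eigenfunctions $a_j$ of $D$ with $\|a_j\|_\Gamma=1$ and eigenvalues $\xi_j\to\infty$. Since $m(\xi_j)\to1$, (15) gives $\|Ma_j-a_j\|_\Gamma\to0$. Set

$$u_j=V_zB_\beta\mathcal Ha_j+\nabla(\beta-\Delta_N)^{-1}\mathcal Ha_j\in X .$$

Then $p_S(u_j)=-\mathcal HMa_j$, so $\|u_j\|_2\gtrsim1$ for large $j$. On the other hand,

$$L(\zeta_*)u_j=\nabla\mathcal H(a_j-Ma_j)\to0\quad\text{in }L^2 .$$

Hence the vectors $(\zeta_*^{-i}u_j)_{0\le i<q}$ are approximate eigenvectors of the one-step operator for the value $1/\zeta_*$. This proves (ii). ∎

## 6. Proof of Theorem 2

For a sequence $x$ that vanishes at negative indices, write

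$$\operatorname{Var}_n(x)_l=\sum_{j=0}^n\|x^j-x^{j-1}\|_l .$$

This dominates $\max_{j\le n}\|x^j\|_l$. We omit $n$ when summing over all of $[0,T]$, and write $Rg$ for the convolution $\sum_jR_{n-j}g^j$. Applying (3) to $g$ and to its differences gives

$$\|(Rg)^n\|_2\lesssim\operatorname{Var}_n(g)_0,\qquad\operatorname{Var}_n(Rg)_1\lesssim k\sum_{j\le n}t_{n-j+1}^{-1/2}\operatorname{Var}_j(g)_0. \tag{22}$$

We use the following Gronwall inequality. If $\Theta_0\le A$ and $\Theta_{n+1}\le A+Ck\sum_{j\le n}t_{n-j+1}^{-1/2}\Theta_j$, then $\Theta_n\lesssim A$. To prove it, multiply by $e^{-ct_{n+1}}$ with $c$ large and take the maximum over $n$.

### Smooth gradient defects gain one order

When $r=q-1$, the consistency defect is only $O(k^{q-1})$, but it is the gradient of a smooth function. The next lemma exploits this. Put $\varrho=\operatorname{dist}(\cdot,\Gamma)$ and $\|v\|_*=\|v\|_0+\|\varrho\nabla v\|_0$.

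**Lemma 8.** Let $r=q-1\le2$, let $\gamma^n\in H^3$, and put $\ell=PR\nabla\gamma$. Then $\operatorname{Var}(\ell)_*\lesssim k\operatorname{Var}(\gamma)_3$, and

$$\|\ell^n\|_1\lesssim k\sum_{j\le n}t_{n-j+1}^{-1/4}\|\gamma^j-\gamma^{j-1}\|_3,$$

$$\|\sigma\nabla p_S(R\nabla\gamma)^n\|_0\lesssim k\sum_{j\le n}t_{n-j+1}^{-1/2}\|\gamma^j-\gamma^{j-1}\|_3 .$$

*Proof.* Here $d_0=1$ and $\beta\asymp1/k$. In (17)–(18), take $g=\nabla\gamma$ with $\|\gamma\|_3\le1$, so that $v_0=0$. By (9), $\|D^2B_\beta\gamma\|_\Gamma\lesssim k$. Since $D_z\lesssim|z|^{1/2}D$, Lemma 5, (9) and (20) give

$$\|a\|_\Gamma\lesssim k|z|^{1/2},\qquad|z|\|v\|_0+\|v\|_2\lesssim k|z|^{3/4}+|w|\kappa\|a\|_\Gamma\lesssim k|z|^{3/4}.$$

Hence $\|v\|_1\lesssim k|z|^{1/4}$.

The field $\nabla\mathcal Ha$ is harmonic, and $v+z^{-1}\nabla\mathcal Ha$ solves $(z-\Delta)W=0$. For either field $W$, test its equation with $(\varrho-\epsilon)_+^2\overline W$ and let $\epsilon\to0$. This gives Caccioppoli's inequality $\|\varrho\nabla W\|_0\lesssim\|W\|_0$. Therefore

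$$\|v\|_*\lesssim\|v\|_0+|z|^{-1}\|a\|_\Gamma\lesssim k|z|^{-1/4}.$$

By (19), these bounds imply

$$\|v\|_*\lesssim k^{5/4}d^{-1/4},\qquad\frac{\|v\|_1}{|1-\zeta|}\lesssim k^{3/4}d^{-3/4},\qquad\frac{\|\sigma a\|_\Gamma}{|1-\zeta|}\lesssim k^{1/2}d^{-1/2}.$$

Lemma 7 now gives the three claims. ∎

### The error equation

Extend $(u,p)$ to negative times by reflection, keeping its regularity, incompressibility and boundary values. Define $f$ there by (NS). Put $\bar u^n=u(t_n)$ and $\bar p^n=p(t_n^*)$, and let $\bar F$ be $F$ formed with $\bar u$. By Taylor's theorem,

$$\varepsilon^n=(k^{-1}\delta+\sigma\mathcal C)\bar u^n+\nabla\bar p^n-\bar F^n$$

is $O(k^q)$ in $L^2$, with increments $O(k^{q+1})$. From (1),

$$L\bar u=(P+w_1Q)(\bar F+\varepsilon)-\nabla\bar\gamma,$$

where $\bar\gamma=wp_S(\bar u)$ for KIO and $\bar\gamma=w_1\bar p$ otherwise.

If $r=q$, then $\nabla\bar\gamma$ satisfies the same bounds as $\varepsilon$, and we set $\gamma=0$. If $r=q-1$, set $\gamma^n=\bar\gamma^n$ for $n\ge q$ and $\gamma^n=0$ for $n<q$. In both cases,

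$$\|\gamma^q\|_3\lesssim k^{q-1},\qquad\|\gamma^n-\gamma^{n-1}\|_3\lesssim k^q\quad(n>q). \tag{23}$$

The convection error is

$$\eta^n=\mathcal N'(\bar u^n)\hat e^n+\mathcal N(\hat e^n),\qquad\mathcal N'(\bar u)v=\bar u\cdot\nabla v+v\cdot\nabla\bar u .$$

Extend $\eta^n$ and $e^n-e^0$ by zero to $n<0$. Then, for all $n\ge0$,

$$L(e-e^0)=g+\nabla\gamma,\qquad g=\tau-(P+w_1Q)E\eta,\qquad\operatorname{Var}(\tau)_0\lesssim k^q. \tag{24}$$

These equations define $\tau$, and we check its bound. For $n<2q$, (S) and (2) give $\|\tau^n\|_0\lesssim k^q$. For $n\ge2q$, $\tau^n$ consists of the Taylor defects above and the constant $-L(1)e^0=-P\mathcal Ce^0$.

Consequently $\hat e=e^0+\widehat{Rg}+\ell$. Here $\ell=PR\nabla\gamma$, and the hat means application of $I$ or $P$, as for $\hat u$.

### Parts (a) and (b)

Let $\Theta_n=\operatorname{Var}_n(g)_0$. Since $P$ is bounded on $H^1$ and $H^2$, (22) and (23) give the crude bound

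$$\max_{j\le n}\|\hat e^j\|_2+\operatorname{Var}_n(\hat e)_1\lesssim k^{q-1}+\Theta_n .$$

Sobolev embedding gives $\|\mathcal N(v)-\mathcal N(v')\|_0\lesssim(\|v\|_2+\|v'\|_2)\|v-v'\|_1$. Hence

$$\operatorname{Var}_n(\mathcal N(\hat e))_0\lesssim(k^{q-1}+\Theta_n)^2. \tag{25}$$

Both $u$ and $\partial_tu$ are Lipschitz in space and vanish on $\Gamma$. Therefore

$$\operatorname{Var}_n(\mathcal N'(\bar u)\hat e)_0\lesssim\operatorname{Var}_n(\hat e)_*\lesssim k^q+\operatorname{Var}_n(Rg)_1,$$

where the last step uses Lemma 8. The extrapolation $E$ involves only earlier steps, so (22) and (24) yield

$$\Theta_{n+1}\lesssim k^q+(k^{q-1}+\Theta_n)^2+k\sum_{j\le n}t_{n-j+1}^{-1/2}\Theta_j. \tag{26}$$

As long as $\Theta_n\le k^{q-1}$, the quadratic term is $O(k^q)$, because $q\ge2$. Gronwall's inequality then gives $\Theta_{n+1}\le Ck^q$, which is at most $k^{q-1}$ for small $k$. By induction, $\Theta_n\lesssim k^q$ on $[0,T]$. Thus

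$$\|(Rg)^n\|_2+\|\eta^n\|_0\lesssim k^q .$$

Together with Lemma 8 and (23), this proves the velocity estimates.

Except for KIO, the pressure estimates follow from (2), which gives

$$\nabla e_p^n=-Q(E\eta^n+\varepsilon^n)+\sigma\nabla p_S(e)^n .$$

For KIO we have instead

$$\nabla e_p^n=-Q(E\eta^n+\varepsilon^n)+E_r\nabla p_S(e)^n-\nabla\bar\gamma^n-k^{-1}(\delta-\delta_0)Qu^n .$$

Testing $QLu^j=0$ with $Qu^j$ gives $\beta\|Qu^j\|_0\le\|w\nabla p_S(u)^j\|_0\lesssim k^q$ for $j\ge q$. For $j<q$, the bound $\beta\|Qu^j\|_0\lesssim k^q$ follows from (S). This completes (a) and (b).

### Part (c)

Now $\tau=\tau_0+\tau_1$, where $\tau_0$ is supported in $n<4$ and has size $O(k)$, and $\operatorname{Var}(\tau_1)_0\lesssim k^2$. Inequality (26) holds with first term $k$. The same induction, with threshold $k^{1/2}$, gives $\Theta_n\lesssim k$.

By (25) and Lemma 8, the contributions of $\mathcal N(\hat e)$ and $\mathcal N'(\bar u)\ell$ can then be absorbed in $\tau_1$. This leaves

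$$g=\tau_0+\tau_1-(P+w_1Q)E\,\mathcal N'(\bar u)\widehat{Rg}. \tag{27}$$

Using (3) and Gronwall's inequality for the partial sums of $\|g^j\|_0$, we obtain $\sum_j\|g^j\|_0\lesssim k$.

Since $Z=\{1\}$, Lemma 7 and (21) give

$$\|R_n\|_{L^2\to H^2}\lesssim(n+1)^{-1},\qquad\|R_n-R_{n-1}\|_{L^2\to H^1}\lesssim k^{1/2}(n+1)^{-3/2}.$$

Write $(tg)^n=t_ng^n$. In the identity

$$t_n(Rg)^n=(R(tg))^n+\sum_{j\le n}t_{n-j}R_{n-j}g^j,$$

the last sum is therefore $O(k^2)$ in $H^2$ and has variation $O(k^2)$ in $H^1$.

Multiply (27) by $t_n$. Commuting $t_n$ with the shifts costs $k\operatorname{Var}(Rg)_1\lesssim k^2$, and $\operatorname{Var}(t\tau_0)_0\lesssim k^2$. By (22) and Gronwall's inequality, $\operatorname{Var}(tg)_0\lesssim k^2$. Hence $t_{n+1}\|(Rg)^n\|_2\lesssim k^2$. The velocity and pressure estimates now follow as above. ∎

## 7. Proof of Proposition 3

Let $\varphi=\partial_t^rp(0)$, and let $W\in X$ solve $(\beta-\Delta)W=\nabla\varphi$. With exact starting values, the first error equation is $L(0)e^q=\nabla\gamma^q+O_{L^2}(k^q)$. Hence

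$$\nabla e_p^q=k^{q-1}\nabla p_S(W)+O_{L^2}(k^q).$$

The approximation $\beta^{-1}(1-\chi e^{-y\sqrt\beta})\nabla\varphi$ of $W$ vanishes on $\Gamma$ and has residual $O(\beta^{-3/4})$ in $L^2$. It therefore differs from $W$ by $O(\beta^{-3/4})$ in $H^2$, and

$$\partial_yW=\beta^{-1/2}\nabla\varphi+O(\beta^{-3/4})\quad\text{in }L^2(\Gamma).$$

Choose $\varphi_1\in H^3$ with $\varphi_1=\varphi$ and $\partial_\nu\varphi_1=0$ on $\Gamma$. Integration by parts, using $W|_\Gamma=0$, gives

$$(p_S(W),\Delta\varphi_1)=(\mathcal CW,\nabla\varphi_1)=\int_\Gamma\partial_yW\cdot\nabla_\Gamma\varphi=\beta^{-1/2}\int_\Gamma|\nabla_\Gamma\varphi|^2+O(\beta^{-3/4}).$$

Since $\Delta\varphi_1$ has mean zero and $\beta\asymp1/k$, it follows that $\|p_S(W)\|_{L^2/\mathbb R}\gtrsim k^{1/2}$. ∎

## 8. Scope

**Incompatible initial data.** Smoothness up to $t=0$ requires nonlocal compatibility conditions. For $q=2$ they can be avoided by using the coupled scheme on a short initial interval.

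Let $f$ be smooth, let $u(0)\in X$ be divergence free, and assume $\nabla u\in L^\infty(0,T;L^2)$. By [18], coupled Crank–Nicolson with two initial Euler steps has error $O(k^2)$ near any fixed $t_*>0$, in $H^2$ for the velocity and in $H^1$ for the midpoint pressure. Two consecutive steps there satisfy (S). The bound on $k^{-1}\|e^1-e^0\|_0$ follows from the momentum equation, and nodal pressures are obtained by averaging adjacent midpoint values. The solution is smooth for $t>0$, so Theorem 2 applies on $[t_*,T]$, with constants depending on $t_*$.

**What is not proved.** The results concern time discretization with constant steps on smooth domains, and the constants depend on $T$ and the viscosity. Corners and spatial discretization are not covered. This matters for $r=3$, which has no stability margin at high frequency and for which [9] reports instability in computations. For PC with $(q,r)=(4,3)$, we prove stability but not fourth-order convergence.
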